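# A short proof that layered crossing minimization is subexponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Golovach, Inamdar, Saurabh and Zehavi proved that one can decide in time $2^{O(\sqrt k\log k)}+n\,k^{O(1)}$ whether a bipartite graph has a two-layer drawing with at most $k$ crossings. We give a short, self-contained proof. A greedy rule sweeps any such drawing through cuts that have short descriptions, so the drawing can be found by one shortest-path computation. We then obtain the same running time for three layers. This improves their exponent $k^{2/3}\log k$ and answers one of their questions.

## 1. Introduction

An *$h$-layered graph* is a simple graph $G$ on $n$ vertices with a partition $V=V_1\cup\dots\cup V_h$ such that every edge joins consecutive layers. A *drawing* is a left-to-right order $<$ on each layer. Edges $xy$ and $x'y'$ between the same two layers *cross* if $x<x'$ and $y>y'$. A *solution* is a drawing with at most $k$ crossings. The problem $h$-Layer Crossing Minimization asks whether a solution exists.

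**Previous results.** Dujmović et al. [2] showed that the problem is fixed-parameter tractable in $h+k$. For $h=2$, Kobayashi, Maruta, Nakae and Tamaki [7] gave a polynomial kernel and running time $2^{O(k\log k)}+n^{O(1)}$. Kobayashi and Tamaki [9] improved this to $2^{O(k)}+n^{O(1)}$ and asked for a subexponential algorithm. The main theorem of Fomin et al. [4] provides one. It is the best known bound, and we know of no other proof of it.

**Theorem 1** ([4])**.** *2-Layer Crossing Minimization can be solved deterministically in time $2^{O(\sqrt k\log k)}+n\,k^{O(1)}$.*

For three layers, [4] obtains time $2^{O(k^{2/3}\log k)}+n\,k^{O(1)}$ and asks whether $k^{2/3}$ can be replaced by $\sqrt k$.

**What is new.** Our main contribution is a simpler proof of Theorem 1. The proof in [4] recurses on balanced separators and uses the kernel of [7]. The recursion requires a generalized problem with boundary edges, weighted edges and partial orders. It also needs label propagation, a knapsack step to preserve balance, and a constrained level planarity algorithm for the base case. Our proof uses none of these. It is complete at the end of Section 3, kernel included.

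Sections 4 and 5 are not needed for Theorem 1. They use the same algorithm to reprove the three-layer result in a stronger form, without using any result of [4].

**Theorem 2.** *3-Layer Crossing Minimization can be solved deterministically in time $2^{O(\sqrt k\log k)}+n\,k^{O(1)}$.*

We do not treat the lower bounds of [4], and our kernels are larger than those of [4, 7].

**Credit.** Several ideas come from [4]:

- cutting a drawing at a few vertices and $O(\sqrt k)$ edges;
- the count in Lemma 5;
- describing the components we call flags by two numbers, and contracting them onto an edge;
- the kinds of reducible subgraphs in Section 5.

Dynamic programming over small cuts goes back to Saxe [10], and related uses appear in [5, 8]. Shortening long paths is the idea of the kernel in [7].

**Conventions.** In asymptotic bounds, $k$ stands for $\max(k,2)$. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. A *strip* is the subgraph induced by two consecutive layers. We often use the following fact.

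> **(S)** An edge $g$ divides the other vertices of its strip into left and right. A path in the strip that goes from left to right and avoids the ends of $g$ crosses $g$.

*Twins* are vertices on the same layer with the same neighbours. Number the vertices. Permuting twins is an automorphism, so in a solution we may put twins in numerical order.

Deleting one edge per crossing leaves a planar graph, so we reject any graph with more than $3n+k$ edges.

We may assume that $G$ is **connected**. The optimum is additive over components. On each component, try the parameters $0,1,2,\dots$ until the answer is yes, and stop if the total would exceed $k$. The runs with parameter $0$ take linear time in total, and there are at most $k$ other runs.

## 2. Sweeps

A *sweep* is a listing of all vertices. It determines a drawing, in which each layer is ordered as listed. A *prefix* is the set of the first $i$ vertices, for some $i$. Let $\partial S$ be the set of vertices of $S$ with a neighbour outside $S$.

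**Lemma 3.** *Let $\mathcal S$ be a given family of vertex sets, each with $|\partial S|\le w$. Among the sweeps whose nonempty prefixes all lie in $\mathcal S$, one with the fewest crossings can be found in time $(|\mathcal S|\,n^{w+1})^{O(1)}$.*

*Proof.* Form an acyclic digraph on the pairs $(S,\pi)$, where $S\in\mathcal S\cup\{\emptyset\}$ and $\pi$ is an ordering of $\partial S$. There is an arc from $(S,\pi)$ to $(S+v,\pi')$ if $\pi'$ arises from $\pi$ by appending $v$ and dropping the vertices outside $\partial(S+v)$. The paths from $\emptyset$ to $V$ are exactly the sweeps in question.

Charge each crossing to the first step at which one of its two edges has both ends listed. A crossing charged to the step that adds $v$ to $S$ involves an edge $uv$ with $u\in\partial S$ and a disjoint edge $xy$ with $y\notin S+v$.

If $x\notin S$, then $x$ and $y$ come after $u$ and $v$, and the edges do not cross. If $x\in S$, then $x\in\partial S$, and the order of all four ends is known: first $u$ and $x$ as in $\pi$, then $v$, then $y$.

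So the charge depends only on $(S,\pi,v)$. Use it as the length of the arc, and compute a shortest path. ∎

**Lemma 4.** *Let $h\le3$, with $G$ not necessarily connected. Every solution is determined by a sweep in which each prefix $S$ has the following property. If $Z$ consists of the last vertex of $S$ on each layer that $S$ meets, then at most $4\sqrt k$ edges join $S\setminus Z$ to $V\setminus S$.*

*Proof.* We build the sweep greedily. For the current prefix $S$, let $e(i,j)$ be the number of edges from $S\cap V_i$ to $V_j\setminus S$. Each edge counted by $e(i,i+1)$ crosses each edge counted by $e(i+1,i)$, so
$$e(i,i+1)\,e(i+1,i)\le k.$$

Take the lowest unfinished layer $i$ with $e(i,i+1)\le\sqrt k$. It exists, because the highest unfinished layer has $e(i,i+1)=0$. Then also $e(i,i-1)\le\sqrt k$, since either layer $i-1$ is finished or absent, or $e(i-1,i)>\sqrt k$. List the next vertex of layer $i$.

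Thus, when a vertex $z$ is listed, at most $\sqrt k$ edges go from the vertices left of $z$ on its layer to the unlisted vertices of each adjacent layer. This number can only decrease later. Summing over the at most four ordered pairs of adjacent layers gives the bound. ∎

## 3. Proof of Theorem 1

In this section $h=2$.

**Lemma 5.** *In a solution, consider $d$ paths $zy_ix_i$ with a common first vertex and distinct middle vertices. Then $d\le2\sqrt{2k}+2$. If $d\ge3$, then some edge at $z$ is crossed.*

*Proof.* At least $t=\lceil d/2\rceil$ of the paths end on the same side of $z$, say the right. For any two of these with $y_i<y_j$, the edge $x_iy_i$ crosses $zy_j$. Hence $\binom t2\le k$. ∎

**Proposition 6.** *The two-layer problem can be solved in time $n^{O(\sqrt k)}$.*

*Proof.* Take a solution with twins in numerical order, and sweep it by Lemma 4. Let $S$ be a nonempty prefix, let $Z$ be as in that lemma, and let $F$ be the set of edges from $S\setminus Z$ to $V\setminus S$. Then $S\setminus Z$ is a union of components of $G-Z-F$. Since $G$ is connected, each component of $G-Z$ has a neighbour in $Z$.

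- A component of $G-Z$ that has an edge contains the vertices $y,x$ of a path $zyx$ with $z\in Z$. By Lemma 5 there are $O(\sqrt k)$ such components. Deleting $F$ cuts them into $O(\sqrt k)$ pieces.
- Every other component is a leaf attached to one of the at most two vertices of $Z$. The leaves at a vertex are twins, so $S$ contains an initial segment of them in numerical order.

Thus $S$ is described by $Z$, $F$, one bit for each piece, and two integers. There are $n^{O(\sqrt k)}$ such descriptions. Generate all the sets they describe, keep those with $|\partial S|\le4\sqrt k+3$, and apply Lemma 3. Accept if it returns a sweep with at most $k$ crossings. ∎

It remains to make $n$ polynomial in $k$. A *thread* in a strip, with *ends* $s\ne t$, is a vertex set $X$ consisting of the inner vertices of an $s$–$t$ path (the *spine*) and possibly some pendant vertices, each joined to one inner vertex. The strip must have no other edge with an end in $X$.

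A thread together with its ends has a crossing-free *standard drawing*. The spine zigzags from left to right, and the pendant vertices at each spine vertex lie between its two spine neighbours.

**Lemma 7.** *Let $X$ be a thread containing $2k+3$ disjoint edges. If $G$ has a solution, then so does any graph obtained by replacing $X$ with another thread with the same ends.*

*Proof.* Three of the disjoint edges are uncrossed. Call them $e_1,e_2,e_3$ in their order along the spine. The spine joins $e_1$ to $e_2$ avoiding $e_3$, and it joins $e_2$ to $e_3$ avoiding $e_1$. By (S), $e_2$ is drawn between $e_1$ and $e_3$. The spine also joins $s$ to $e_1$ and $e_3$ to $t$ avoiding $e_2$. So, after a reflection, $s$ is left of $e_2$ and $t$ is right of it.

Delete $X$, and insert the new thread in its standard order into the two gaps left by the ends of $e_2$. The new edges do not cross each other. Since $e_2$ was uncrossed, only the new edges at $s$ and at $t$ can cross an old edge $g$.

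If the new edge at $s$ crosses $g$, then $g$ separates $s$ from $e_2$. By (S), $g$ crossed the old spine between $s$ and $e_2$. The same holds for $t$. So the number of crossings does not increase. ∎

*Proof of Theorem 1.* Assume $n\ge3$, and let $G^\circ$ be the connected graph induced by the non-leaves. Let $B$ consist of the vertices of degree at least three in $G^\circ$, together with one arbitrary vertex of $G^\circ$. Then $G^\circ-B$ is a disjoint union of paths. The inner vertices of each path, with their leaves, form a thread. Apply two reductions, both in linear time.

1. If such a path has at least $4k+8$ inner vertices, replace its thread by a bare path on $4k+6$ or $4k+7$ vertices, as parity requires. Lemma 7 applies in both directions, so the answer is unchanged.
2. Keep at most $k+1$ leaves at each vertex. In a solution, one of any $k+1$ leaf edges at a vertex is uncrossed, and the deleted leaves can be put back next to that leaf.

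In a yes-instance, Lemma 5 shows that $|B|\le4k+1$ and that all degrees in $G^\circ$ are $O(\sqrt k)$. So there are $O(k^{3/2})$ paths, and $O(k^{7/2})$ vertices remain after the reductions. If more remain, reject. Otherwise Proposition 6 finishes in time $2^{O(\sqrt k\log k)}$. ∎

## 4. Three layers: the algorithm

From now on $h=3$. Lemmas 3 and 4 still apply, but $G-Z$ can have a third kind of component.

An *arch at $z$* is a path from $z$ to another vertex of the same layer, with all inner vertices on other layers. Its *type* in a drawing records the farthest layer it reaches and the side of $z$ on which it ends. There are four types at each vertex. A connected set $C\ne V$ is *arched* if it contains the interior of an arch at a vertex of $N(C)$.

A *flag* is a connected set $C$ that meets exactly two layers and for which $N(C)$ is a single vertex on the remaining layer. That vertex is its *hub*.

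**Lemma 8.**

(a) *Two arches at $z$ of the same type with disjoint interiors cross.*

(b) *A connected set $C\ne V$ that is not arched is either a flag or a single vertex with at most one neighbour on each layer.*

*Proof.* (a) Say both arches end right of $z$. Choose vertices $t<t'$ on the farthest layer, one from each arch. Follow the arch through $t'$ from $z$ to $t'$, and follow the other arch from its last vertex back to $t$. These two disjoint paths lie in a horizontal band and meet its two boundary lines in opposite orders. Hence they cross.

(b) If $z\in N(C)$ shared its layer with another vertex of $C\cup N(C)$, then a path through $C$ from $z$ to that vertex would begin with an arch. So each $z\in N(C)$ is alone on its layer in $C\cup N(C)$. The claim follows, since $N(C)\neq\emptyset$. ∎

For a flag, let $a$ be the number of its *spokes* (edges to the hub) and $b$ the number of its *inner edges* (edges inside it). Each of its layer-2 vertices has at most one spoke and at least one inner edge, so $1\le a\le b$.

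In the next two lemmas we ignore hubs that have only one flag. The remaining flags are pairwise disjoint. Indeed, flags with hubs on the same layer are components of the same strip. Suppose a flag $C$ with hub $u\in V_1$ meets a flag $D$ with hub $w\in V_3$. A common vertex has a neighbour in $D\cap V_1$, which must be $u$. Likewise $w\in C$. Then $V=C\cup D$, so $V_3\subseteq C$ and $u$ has no second flag.

A flag is *tight* in a drawing if its vertices are consecutive on both of its layers. Otherwise it is *loose*.

**Lemma 9.** *In a solution with as many tight flags as possible, every hub has $O(\sqrt k)$ loose flags.*

*Proof.* Fix a hub $u$, say $u\in V_1$. A *post* is an edge between $V_1-u$ and $V_2$. No post ends in a flag of $u$. For an interval $J$ of layer 2, let $p(J)$ be the number of posts ending in $J$. The *span* of a flag is the smallest interval containing its layer-2 vertices. By (S):

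> (†) An inner edge of a flag of $u$ that ends in the span of another flag of $u$ crosses an inner edge of that flag.

For $A=1,2,4,\dots$, an *$A$-flag* is a loose flag of $u$ with $A\le a<2A$.

**Claim.** *Every interval $J$ contains the spans of at most $4p(J)$ $A$-flags.*

Let $J$ be a minimal counterexample, and let $\mathcal F$ be the set of $A$-flags with span in $J$. For a nonempty interval $I\subseteq J$, minimality shows that at most $4(p(J)-p(I))$ of these spans avoid $I$. So at least $4p(I)+1$ of them meet $I$.

We will make all members of $\mathcal F$ tight without increasing the number of crossings. Vertices will move only to positions held by vertices of $\mathcal F$, so tight flags stay tight. This contradicts the choice of the solution.

Call a crossing between two different members of $\mathcal F$ *mutual*. Call an edge between layers 2 and 3 *foreign* if it lies in no member.

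*Step 1: contract.* For each $C\in\mathcal F$, choose a uniformly random inner edge $y_Cz_C$, with $y_C\in V_2$. Move the vertices of $C$, keeping their order, to the positions of $y_C$ and $z_C$. The crossings within $C$ are unchanged, and so is the expected number of its crossings with foreign edges.

Fix a post. Suppose $b_l$ inner edges of $C$ end to its left on layer 2, and $b_r$ end to its right. Define $a_l$ and $a_r$ likewise for spokes. In expectation, $(a_l,a_r)$ becomes $(ab_l/b,\ ab_r/b)$. Both pairs have sum $a$ and lie in $[0,b_l]\times[0,b_r]$. So the expected number of spokes of $C$ crossing the post grows by at most
$$\min(a,b_l,b_r)\le2\min(A,b_l,b_r).$$
Let $\lambda(C)$ be the sum of $\min(A,b_l,b_r)$ over all posts. For some outcome of the choices, the number of non-mutual crossings grows by at most $2\sum_C\lambda(C)$.

*Step 2: remove all mutual crossings.* Consider positions $y$ on layer 2 and $z$ on layer 3 originally held by vertices of $\mathcal F$. Let $f(y,z)$ be the number of foreign edges crossing the segment $yz$, and let $z(y)$ be the leftmost minimizer of $f(y,\cdot)$.

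For $z<z'$, the difference $f(y,z')-f(y,z)$ counts the foreign edges ending between $z$ and $z'$, with sign $+$ if their other end is right of $y$ and sign $-$ otherwise. This is nonincreasing in $y$, so $z(y)$ is nondecreasing.

Move the layer-3 part of each $C$ to $z(y_C)$, breaking ties by the order of the $y_C$. The number of crossings with foreign edges does not increase, and no mutual crossing remains.

*Step 3: count the original mutual crossings.* Fix $C\in\mathcal F$, and let $y_1\le\dots\le y_b$ be the layer-2 ends of its inner edges. For $1\le s\le A$, put $I_s=[y_s,y_{b+1-s}]$, which may be empty. These intervals are nested, and $\sum_sp(I_s)=\lambda(C)$.

Suppose the span of another member $C'$ meets $I_s$. Then it contains $y_1,\dots,y_s$, or contains $y_{b+1-s},\dots,y_b$, or lies inside the span of $C$. In each case (†) gives at least $s$ crossings between $C$ and $C'$. In the last case this is because $C'$ has at least $A\ge s$ inner edges.

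So $C'$ crosses $C$ at least once for each $I_s$ that its span meets. Hence $C$ has at least $\sum_s4p(I_s)=4\lambda(C)$ mutual crossings. In total we removed at least $2\sum_C\lambda(C)$ crossings, which pays for Step 1. This proves the Claim.

Now extend each spoke at $u$ by one inner edge. This gives edge-disjoint paths of length two. Put $\ell=\sqrt{k/A}$, and call such a path *light* if it is crossed at most $\ell$ times. The paths are crossed at most $2k=2A\ell^2$ times in total, so at most $2\ell$ $A$-flags have no light path.

Let $J$ be the smallest interval containing the middle vertices of all light paths. Every post ending in $J$ crosses the leftmost or the rightmost light path, so $p(J)\le2\ell$. By the Claim, at most $8\ell$ $A$-flags have their span inside $J$.

Any other $A$-flag with a light path has an end of $J$ in its span. It either contains that vertex or, by (†), crosses the light path through it. So there are at most $12\sqrt{k/A}$ $A$-flags, apart from the flags containing the two ends of $J$.

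These bounds sum to $O(\sqrt k)$ over all $A$. The interval $J$ is the same for all $A>k$, so only $O(\log k)$ flags are excepted. ∎

For each hub, fix a list of its flags in nondecreasing order of $a/b$.

**Lemma 10.** *If $G$ has a solution, then it has one with twins in numerical order and with the following property. For every hub and every prefix $S$ of a sweep of this solution, the flags contained in $S$ form $O(\sqrt k)$ intervals of the hub's list.*

*Proof.* Start with the solution of Lemma 9. We maintain a partition of each hub's sublist of tight flags into intervals, called *blocks*. The flags of a block are drawn immediately one after another, in list order, on both layers. Initially each tight flag is a block.

Consider a block $B$ with $a$ spokes and $b$ inner edges in total. All its spokes cross the same number $\alpha$ of edges. All its inner edges cross the same number $\beta$ of edges outside $B$. Let $B'$ be the next block in the list, with values $a',b',\alpha',\beta'$.

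Moving $B$ to just before $B'$ replaces $a\alpha+b\beta$ crossings by at most $a\alpha'+b\beta'$. Moving $B'$ to just after $B$ has the symmetric effect. Neither move splits a block of any hub. As long as some such move does not increase the number of crossings, make it and merge the two blocks.

At the end, any two successive blocks satisfy
$$\frac ab(\alpha-\alpha')<\beta'-\beta<\frac{a'}{b'}(\alpha-\alpha').$$
Since $a/b\le a'/b'$, this forces $\alpha>\alpha'$. So the values of $\alpha$ at one hub are distinct nonnegative integers with sum at most $k$, and the hub has $O(\sqrt k)$ blocks.

A prefix contains an initial segment of the flags of each block, and there are $O(\sqrt k)$ other flags. This gives the property.

Finally, sort the twins. A twin of a vertex of a flag lies in the same flag, so sorting maps each flag to itself and preserves the property. ∎

**Proposition 11.** *For three layers, a solution can be found in time $n^{O(\sqrt k)}$ if one exists. In particular, this takes polynomial time for $k=0$.*

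*Proof.* Sweep the solution of Lemma 10 by Lemma 4, and define $S$, $Z$ and $F$ as in Proposition 6. By Lemma 8(b), the components of $G-Z$ fall into three groups.

- The first group consists of the arched components and the flags containing an edge of $F$. By Lemma 8(a), at most $12(\sqrt{2k}+1)$ components are arched. So deleting $F$ cuts this group into $O(\sqrt k)$ pieces, each inside or outside $S$.
- Single vertices form $O(1)$ classes of twins, and $S$ contains an initial segment of each.
- Every other component is a flag with hub in $Z$, and it lies inside or outside $S$. The flags inside $S$ at these hubs form $O(\sqrt k)$ intervals of their lists.

So $S$ has one of $n^{O(\sqrt k)}$ descriptions. Finish as in Proposition 6. ∎

## 5. Three layers: the kernel

To prove Theorem 2, we reduce $G$ to $k^{O(1)}$ vertices in time $n\,k^{O(1)}$.

### 5.1 Corridors

A *wall* is a path $u_1u_2u_3$ with $u_i\in V_i$. An uncrossed wall divides the other vertices into left and right, with no edge between the two sides. Hence, in a crossing-free drawing of a connected graph, the part on and between two disjoint walls is connected. So is the part on and to one side of a wall.

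A *corridor of length $r$* is a connected induced subgraph $H$ with a crossing-free drawing $\rho$ and disjoint walls $P_0<\dots<P_r$, subject to two conditions:

- $P_0$ consists of the leftmost vertices of $H$, and $P_r$ of the rightmost;
- only vertices of $P_0\cup P_r$ have neighbours outside $H$.

Put $q=8k+2$.

**Lemma 12.** *Suppose $G$ has a solution and a corridor of length $r>2q$. Then it has a solution in which $P_q$ and $P_{r-q}$ are uncrossed and the part between them is exactly as in $\rho$.*

*Proof.* Let $\sigma$ be a solution. At most $4k$ vertices are ends of edges crossed in $\sigma$. So there is an odd $i<q$ such that none of them lies on or between $P_i$ and $P_{i+1}$ in $\rho$.

We first work in $\rho$. Let $L$ be the component of $H-P_{i+1}$ containing $P_i$. It contains everything left of $P_i$. Let $Q=u_1u_2u_3$ be the leftmost wall of $H-L$, obtained by choosing $u_2$ leftmost and then $u_1,u_3$ leftmost. It lies strictly right of $P_i$ and weakly left of $P_{i+1}$. The set $L$ lies left of $Q$.

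Let $Y$ be the set of the other vertices left of $Q$. There is no edge between $Y$ and $L$. By the choice of $Q$, no vertex of $Y$ is adjacent to $u_2$, and none has neighbours on both layers 1 and 3. So $Y$ splits into two parts:

- $Y_1\subseteq V_1\cup V_2$, with $N(Y_1)\subseteq\{u_1\}$;
- $Y_3\subseteq V_2\cup V_3$, with $N(Y_3)\subseteq\{u_3\}$.

Define $P_j$, $L'$, $Q'$ and $Y'$ symmetrically from the right end. Let $M$ be the set of vertices strictly between $Q$ and $Q'$ in $\rho$.

In $\sigma$, the walls $P_i,Q,Q',P_j$ are disjoint and uncrossed. Successive ones are joined by paths avoiding the other two, so after a reflection they appear in this order. Every vertex of $L$, of $L'$, or outside $H$ is joined to $P_i$ or $P_j$ by a path avoiding $Q\cup Q'$. Hence none of these vertices lies between $Q$ and $Q'$ in $\sigma$. Moreover, $L$ is left of $Q$ and $L'$ is right of $Q'$.

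Delete $Y\cup M\cup Y'$ from $\sigma$, and redraw $M$ between $Q$ and $Q'$ as in $\rho$. This adds no crossing, and all edges at vertices of $Q\cup Q'$ are uncrossed. It remains to put back $Y$ and $Y'$. By symmetry, we treat a nonempty $Y_1$.

If $Y_1\subseteq V_2$, let $y=u_2$. Otherwise let $y$ be the leftmost neighbour of $u_1$ in the current drawing. We claim that $y$ has no layer-1 neighbour $x<u_1$ in the current drawing. Since $y\notin P_0\cup P_r$, such an $x$ would lie in $H$, hence in $L$. So $x<u_1$ would hold in $\rho$ too. In the first case, $xu_2$ would cross the edges from $u_1$ to $Y_1$ in $\rho$. In the second case, the arch $u_1yx$ would cross an arch at $u_1$ through $Y_1$ in $\rho$, by Lemma 8(a). This proves the claim.

Insert $Y_1$, ordered as in $\rho$, immediately left of $u_1$ and of $y$. An old edge crossing a new edge would have to cross $u_1y$, or join $y$ to a vertex left of $u_1$, or (in the second case only) join $u_1$ to a vertex left of $y$. All three are impossible.

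Since $P_q$ and $P_{r-q}$ lie in the part from $Q$ to $Q'$, the resulting solution is as required. ∎

### 5.2 Reducible sets

We call three kinds of vertex sets $X$ *reducible*. In each case we shrink $X$ without changing the answer.

**(A) Bundles.** Here $X$ is the union of $2k+2$ non-arched connected sets that have the same layers and the same neighbourhood, and each of which has a crossing-free drawing. Delete one of them.

In a solution of the smaller graph, one of the remaining sets has no crossed incident edge. If it is a single vertex, put its deleted twin next to it. If it is a flag, take a wall formed by a spoke and an inner edge $yz$. Redraw this flag and the deleted one side by side, without crossings, at the positions of $y$ and $z$.

**(B) Long threads.** Here $X$ is a thread with more than $4k+7$ vertices that contains $2k+3$ disjoint edges. On the remaining layer it has either no neighbour, or a single neighbour $u$ that extends each of these edges to a wall. Replace $X$ by a bare path on $4k+6$ or $4k+7$ vertices. In the second case, join the new layer-2 vertices to $u$.

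The proof of Lemma 7 applies in both directions. In the second case, choose $e_1,e_2,e_3$ so that their walls are uncrossed. The new edges at $u$ then run along the wall of $e_2$ and cross nothing.

**(C) Sets with many walls.** Here $X$ is connected, has $|N(X)|\le6$, and contains $7(2q+3)$ disjoint walls. In addition, the edges with an end in $X$ form a graph that has a crossing-free drawing.

Find such a drawing by Proposition 11, and the walls by maximum flow. The vertices of $N(X)$ split the sequence of walls into at most seven runs, so $X$ contains a corridor of length $2q+2$. Delete the vertices strictly between $P_q$ and $P_{q+2}$, and join these two walls by one edge. This leaves a corridor of length $2q+1$. By Lemma 12, applied to either graph, we can exchange the part between the two walls without adding crossings.

Each reduction keeps $G$ connected and decreases $n$. It depends on, and changes, only $X$ and the edges incident with $X$. It can be recognized and carried out in time polynomial in $k$ and the number of these edges.

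We now use a standard fact [3]. A connected graph drawn on two layers without crossings is a *caterpillar*: a tree consisting of a longest path and pendant vertices. Up to reflection, its drawing is a standard one as in Section 3.

**Lemma 13.** *Let $Y\subsetneq V$ have $|N(Y)|\le6$, and suppose that in some drawing no edge with an end in $Y$ is crossed. If $Y$ contains no reducible set, then $|Y|\le k^{O(1)}$.*

*Proof.* We first observe:

> (∗) For every $Y'\subseteq Y$, the graph $G[Y']$ has $O(k\,|N(Y')|^2)$ components.

Indeed, by Lemma 8(a), at most $4|N(Y')|$ components are arched. By Lemma 8(b), the others fall into $O(|N(Y')|^2)$ classes by layers and neighbourhood. Each class has at most $2k+1$ members, since there is no bundle.

So $G[Y]$ has $O(k)$ components. None is of kind (C), so each contains only $O(k)$ disjoint walls. Let $B$ be the vertex set of a maximal family of disjoint walls in $Y$. Then $|B|=O(k^2)$, and by (∗) the graph $G[Y\setminus B]$ has $k^{O(1)}$ components.

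Let $C$ be one of them. It contains no wall, so it lies in one strip and is a caterpillar. Also $|N(C)|=O(k^2)$. It suffices to bound a longest path $R$ of $C$, because (∗) then bounds the independent set $C\setminus R$.

Put $K=4k+8$. Suppose the interior of $R$ contains $2|N(C)|+1$ disjoint subpaths of $K^2$ vertices each. Add to each its pendant vertices in $C$, and call the resulting sets *segments*. They are drawn one after another.

A vertex of $N(C)$ in the strip has only one neighbour in $C$, because a cycle on two layers has a crossing. So all but at most $|N(C)|$ segments are threads. The edges from $C$ to the remaining layer do not cross. So segments with two or more neighbours on that layer have distinct leftmost neighbours there, and there are at most $|N(C)|$ such segments.

Hence some segment is a thread with at most one neighbour on the remaining layer. Cut it into $K$ threads with $K$ spine vertices each. If one of these has no neighbour on the remaining layer, it is of kind (B). Otherwise the whole segment is of kind (B). Both cases are contradictions, so $|R|=O(k^4)$. ∎

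### 5.3 Proof of Theorem 2

Choose $T=k^{O(1)}$ so that $T-3$ exceeds the bound of Lemma 13. As in the reduction algorithms of [1], we work in rounds. Let $n$ be the current number of vertices. While $n\ge(8k+2)T$, check the edge bound from Section 1 and perform the following round.

*Listing candidates.* List all connected sets $X$ with $|X|\le T$ and $|N(X)|\le6$, by the branching of Fomin and Villanger [6]. Start from any vertex, and repeatedly decide whether an undecided neighbour of $X$ goes into $X$ or into $N(X)$. A branch makes at most $T+6$ decisions, at most six of them of the second kind. Vertices of degree above $T+6$ never enter $X$. So the listing takes time $n\,T^{O(1)}$.

Identify the listed sets of kinds (B) and (C). Group the possible members of bundles by layers and neighbourhood, using radix sort.

*Selecting.* Start with $U=\emptyset$. Greedily select listed sets of kinds (B) and (C), and bundles of listed sets, that avoid $U$. After selecting $X$, add $X\cup N(X)$ to $U$. This takes one pass through the lists. At the end, $U$ meets every reducible set of size at most $T$.

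*In a yes-instance, $|U|\ge n/(2T)$.* Delete the crossed edges of a solution and apply Lemma 4 with $k=0$. This gives a sweep in which every uncrossed edge leaving a prefix starts at one of the at most three last vertices of that prefix.

Take $\lfloor n/T\rfloor$ disjoint intervals of $T$ vertices in this sweep. All but at most $4k$ of them contain no end of a crossed edge. Write such an interval as $S'\setminus S$, where the prefixes $S\subset S'$ have sets of last vertices $Z$ and $Z'$. Then $Y=(S'\setminus S)\setminus Z'$ has $|Y|\ge T-3$ and $N(Y)\subseteq Z\cup Z'$. By Lemma 13, $Y$ contains a reducible set, so it meets $U$. Hence
$$|U|\ge\lfloor n/T\rfloor-4k\ge n/(2T).$$

*Reducing.* If $|U|<n/(2T)$, reject. Otherwise reduce all selected sets. They are pairwise disjoint and nonadjacent, so the reductions do not interfere. Each of them added at most $(2k+2)T+6$ vertices to $U$, so the round removes a $1/k^{O(1)}$ fraction of the vertices.

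A round takes time $n\,k^{O(1)}$, and $n$ decreases geometrically at this rate. So all rounds together take time $n\,k^{O(1)}$, for the original $n$. They leave an equivalent instance with $k^{O(1)}$ vertices, which Proposition 11 solves in time $2^{O(\sqrt k\log k)}$. ∎

## References

1. H. L. Bodlaender and B. van Antwerpen-de Fluiter. Reduction algorithms for graphs of small treewidth. *Information and Computation* 167 (2001), 86–119.
2. V. Dujmović, M. R. Fellows, M. Kitching, G. Liotta, C. McCartin, N. Nishimura, P. Ragde, F. Rosamond, S. Whitesides and D. R. Wood. On the parameterized complexity of layered graph drawing. *Algorithmica* 52 (2008), 267–292.
3. P. Eades, B. D. McKay and N. C. Wormald. On an edge crossing problem. *Proc. 9th Australian Computer Science Conference* (1986), 327–334.
4. F. V. Fomin, P. A. Golovach, T. Inamdar, S. Saurabh and M. Zehavi. Tight parameterized (in)tractability of layered crossing minimization: subexponential algorithms and kernelization. arXiv:2510.13335 (2025).
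5. F. V. Fomin and M. Pilipczuk. Subexponential parameterized algorithm for computing the cutwidth of a semi-complete digraph. *Proc. ESA* (2013), 505–516.
6. F. V. Fomin and Y. Villanger. Treewidth computation and extremal combinatorics. *Combinatorica* 32 (2012), 289–308.
7. Y. Kobayashi, H. Maruta, Y. Nakae and H. Tamaki. A linear edge kernel for two-layer crossing minimization. *Theoretical Computer Science* 554 (2014), 74–81.
8. Y. Kobayashi, Y. Okada and A. Wolff. Recognizing 2-layer and outer $k$-planar graphs. *Proc. SoCG* (2025); arXiv:2412.04042.
9. Y. Kobayashi and H. Tamaki. A faster fixed parameter algorithm for two-layer crossing minimization. *Information Processing Letters* 116 (2016), 547–549.
10. J. B. Saxe. Dynamic-programming algorithms for recognizing small-bandwidth graphs in polynomial time. *SIAM Journal on Algebraic and Discrete Methods* 1 (1980), 363–369.
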